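\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oa}{\overline{\alpha}}
\allowdisplaybreaks

\begin{document}

\title[Gradient regularity for degenerate nonlocal equations]{A short proof of gradient H\"older regularity for degenerate fully nonlinear nonlocal equations with a Hamiltonian term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient regularity; viscosity solution; degenerate nonlocal equation; Hamiltonian term; heat kernel}

\begin{abstract}
We give a short, self-contained proof of the interior $C^{1,\alpha}$ estimate of Fang, Kinnunen and Zhang for degenerate nonlocal equations with a Hamiltonian term and order close to two. We maximize, over point and scale, a weighted difference between the solution and its Gaussian average, and test the equation once near the maximum point. The proof needs no approximation lemma, improvement of flatness or regularity theory for a limit equation. In the degenerate case it reaches the optimal exponent.
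\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

This note concerns the H\"older continuity of the gradient of viscosity solutions to
\begin{equation}
\label{main}
-|Du|^p\,\mathcal{I}_\sigma(u,x)+H(x,Du)=f(x)\quad\text{in } B_1\subset\R^N,
\end{equation}
where $p\ge0$, $\sigma\in(1,2)$, and $|H(x,\xi)|\le\mathcal M+\mathcal H|\xi|^q$. With the notation $\delta^2u(x,z)=u(x+z)+u(x-z)-2u(x)$, the diffusion is the Isaacs operator
$$
\mathcal I_\sigma(u,x)=\inf_j\sup_i\frac12\int_{\R^N}\delta^2u(x,z)K_{ij}(z)\,dz,
\qquad K_{ij}(z)=(2-\sigma)\frac{a_{ij}(z)}{|z|^{N+\sigma}},
$$
whose coefficients $a_{ij}$ are even, measurable and satisfy $0<\lambda\le a_{ij}\le\Lambda$. The usual normalizing constant $C_{N,\sigma}$ is comparable to $2-\sigma$, up to dimensional factors, and we have absorbed the ratio into $a_{ij}$. Values of $u$ outside $B_1$ are measured by
$$
\|u\|_{L^1_\sigma(\R^N)}=\int_{\R^N}\frac{|u(y)|}{1+|y|^{N+\sigma}}\,dy .
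$$

The regularity theory for $\mathcal I_\sigma$ is due to Caffarelli and Silvestre \cite{CS09,CS11}. For the second order equation $|Du|^pF(D^2u)=f$, Imbert and Silvestre \cite{IS13} proved a $C^{1,\alpha}$ estimate, and Ara\'ujo, Ricarte and Teixeira \cite{ART15} found the sharp exponent. Hamiltonian terms were added in \cite{BD16,AN25}; see \cite{HJMZ26,WJ26} for more general degeneracy laws.

In the nonlocal setting, dos Prazeres and Topp \cite{PT21} obtained a $C^{1,\alpha}$ estimate for \eqref{main} when $H=0$ and $\sigma$ is close to $2$. Related results appear in \cite{APS24,APT23,FRZ25}. Fang, Kinnunen and Zhang \cite[Theorem 1.1]{FKZ25} then treated Hamiltonians with $0\le q\le p+1$. Their proof, like that of \cite{PT21}, follows the scheme of \cite{IS13}. It first seeks equicontinuity for all the equations obtained by replacing $Du$ with $Du+\xi$, uniformly in $\xi$ and $\sigma$. It then passes to a second order limit, removes the degeneracy from the limit equation, and iterates the resulting approximation lemma while controlling the tails.

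Our purpose is to prove this theorem directly, in the following form.

\begin{theorem}
\label{thm1}
Let $p\ge0$ and $\oa\in(0,1)$. There is $\sigma_0\in(1,2)$, depending only on $N,\lambda,\Lambda,p,\oa$ and the modulus $\omega$ in $(A_4)$, with the following property. Let $\sigma\in(\sigma_0,2)$, let $u$ be a viscosity solution to \eqref{main} under the conditions $(A_1)$--$(A_4)$ of Section \ref{sec2} with $0\le q\le p+1$, and put
$$
\alpha=\min\Bigl\{\oa,\frac{\sigma-1}{1+p}\Bigr\}.
$$
Then $u\in C^{1,\alpha}_{\rm loc}(B_1)$, and
\begin{itemize}
\item[(i)] for $q<p+1$,
$$
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\Bigl(\|u\|_{L^\infty(B_1)}+\|u\|_{L^1_\sigma(\R^N)}+\mathcal H^{\frac1{p+1-q}}+\bigl(\mathcal M+\|f\|_{L^\infty(B_1)}\bigr)^{\frac1{1+p}}\Bigr),
$$
with $C=C(N,\lambda,\Lambda,p,\oa)$;
\item[(ii)] for $q=p+1$,
$$
\|u\|_{C^{1,\alpha}(B_{1/2})}\le \overline C\Bigl(\|u\|_{L^\infty(B_1)}+\|u\|_{L^1_\sigma(\R^N)}+\bigl(\mathcal M+\|f\|_{L^\infty(B_1)}\bigr)^{\frac1{1+p}}\Bigr),
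$$
with $\overline C=\overline C(N,\lambda,\Lambda,p,\oa,\mathcal H)$.
\end{itemize}
\end{theorem}

\begin{remark}
The constants do not depend on $\sigma$, and the estimates pass to every smaller exponent. In \cite{FKZ25} the range is $\alpha<\min\{\oa,\frac{\sigma-1}{1+p}\}$, where $\oa\in(0,1)$ is the gradient H\"older exponent for the limit equation $F(D^2h)=0$. Theorem \ref{thm1} allows every $\oa<1$ and so covers that range. If $p>0$, the choice $\oa=\frac1{1+p}$ gives $\alpha=\frac{\sigma-1}{1+p}$, which is optimal by the example $|x|^{1+\alpha}$ in \cite{PT21}. If $p=0$, the threshold $\sigma_0$ depends on how close to $1$ the exponent is, as it does in \cite[Lemma 4.2]{FKZ25}.
\end{remark}

\begin{remark}
\label{rem-scale}
The right-hand sides above correct those printed in \cite[Theorem 1.1]{FKZ25}. There, (i) has the exponents $\frac{\sigma-1}{p+1-q}$ and $\frac{\sigma-1}{1+p}$. In (ii) the last summand is absent, while $\overline C$ may also depend on $\mathcal M$ and $\|f\|_{L^\infty(B_1)}$. Neither printed form can hold. Indeed, take $\mathcal I_\sigma=-(-\Delta)^{\sigma/2}$, $H=0$ and $u=t\sin(nx_1)$ with $t,n>0$. Then \eqref{main} holds with $|f|\le t^{1+p}n^{p+\sigma}$, and
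$$
|Du(0)|=tn,\qquad \|u\|_{L^\infty(B_1)}+\|u\|_{L^1_\sigma(\R^N)}\le C(N)\,t .
$$
The printed form of (i) would bound $n$ on letting $t\to\infty$. The printed form of (ii) would bound $n$ on choosing $t$ with $\|f\|_{L^\infty(B_1)}=1$. The normalization used in the proof in \cite{FKZ25} leads to our exponents in (i) and to an additive constant in (ii).
\end{remark}

The proof rests on a simple observation. Let $u_s$ be the Gaussian average of $u$ at scale $s$, and suppose that $(u-u_s)(x)/s^{1+\alpha}$ has a large maximum at $(x_0,r)$. Maximality in $x$ says that $u_r$ touches $u$ from above. Maximality in $s$ says, by the heat equation, that $\Delta u_r(x_0)$ is very negative. A small linear tilt makes the gradient at the contact point nonzero, and the viscosity inequality then bounds the maximum. The Laplacian is the right operator here because, under $(A_4)$, $F(D^2h)$ is a positive multiple of $\inf_j\sup_i k_{ij}\Delta h$, as recorded in \cite{PT21}. To make the maximum exist we need only qualitative H\"older continuity of $u$ itself. Its constant may depend on $\sigma$, and no shifted equation appears.

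Several ingredients have known sources. Lemma \ref{lem-holder} uses the Ishii--Lions method \cite{IL90} in its nonlocal form \cite{BCI11}. Lemma \ref{lem-tilt} is a quantitative variant of \cite[Lemma 6]{IS13}, where a test function is also perturbed along its eigendirections. Describing H\"older norms by the heat semigroup, as in Lemma \ref{lem-heat}, is classical; see \cite{Sti18}. Mollification was used for Schauder estimates by Trudinger \cite{Tru86}, and a maximum principle for dyadic blocks is used for linear nonlocal equations in \cite{LZ19}. Rescaling at an extremal point and scale is familiar from the blow-up arguments of \cite{Sim97,Ser15}. We have not seen the test by $u_r$ at an extremal scale used for degenerate equations.

Section \ref{sec2} contains the assumptions, a normalization and a lemma on Gaussian averages. Section \ref{sec3} establishes H\"older continuity, and Section \ref{sec4} proves Theorem \ref{thm1}. The Lipschitz theorem for $q>p+1$ and the $C^1$ theorem of \cite{FKZ25} are separate results that we do not discuss.

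\section{Preliminaries}
\label{sec2}

We work under the hypotheses of \cite{FKZ25}, written in our normalization of the kernels:
\begin{itemize}
\item[$(A_1)$] $u\in C(\overline B_1)$ and $\|u\|_{L^1_\sigma(\R^N)}<\infty$;
\item[$(A_2)$] $f\in C(B_1)\cap L^\infty(B_1)$;
\item[$(A_3)$] $H$ is continuous and $|H(x,\xi)|\le\mathcal M+\mathcal H|\xi|^q$ on $B_1\times\R^N$;
\item[$(A_4)$] $|a_{ij}(z)-k_{ij}|\le\omega(|z|)$ for $0<|z|\le1$, where $k_{ij}\in[\lambda,\Lambda]$ are numbers and $\omega$ is nondecreasing with $\omega(0+)=0$.
\end{itemize}
From now on $\alpha$ is as in Theorem \ref{thm1} and $\sigma\ge(3+\oa)/2$. Thus
\begin{equation}
\label{range}
\min\Bigl\{\oa,\frac1{2+2p}\Bigr\}\le\alpha\le\oa,\qquad \sigma-1-\alpha\ge\frac{1-\oa}2 .
\end{equation}
A constant is \emph{universal} if it depends only on $N,\lambda,\Lambda,p,\oa$. The letters $c$ and $C$ denote positive universal constants unless we say otherwise.

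We say that a $C^2$ function $\varphi$ \emph{touches $u$ from above (below) at $x$ in $B_\rho(x)$} if the maximum (minimum) of $u-\varphi$ over $B_\rho(x)$ is attained at $x$. Put
$$
I^\rho_{ij}(u,\varphi,x)=\frac12\int_{B_\rho}\delta^2\varphi(x,z)K_{ij}(z)\,dz+\frac12\int_{\R^N\setminus B_\rho}\delta^2u(x,z)K_{ij}(z)\,dz
$$
and $\mathcal I^\rho=\inf_j\sup_iI^\rho_{ij}$.

\begin{definition}
A function $u$ satisfying $(A_1)$ is a viscosity solution to \eqref{main} if
$$
-|D\varphi(x)|^p\,\mathcal I^\rho(u,\varphi,x)+H(x,D\varphi(x))\le f(x)
$$
whenever $\varphi$ touches $u$ from above at $x$ in $B_\rho(x)\subset B_1$, and the reverse inequality holds whenever $\varphi$ touches from below.
\end{definition}

Let $S$ be the sum in parentheses in (i) or (ii) of Theorem \ref{thm1}, according to the value of $q$. We may assume $S>0$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{7/8}$, and set
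$$
w=\chi u/S .
$$
Then $w$ is continuous on $\R^N$, has compact support, and $|w|\le1$. The equation enters the proof only through the next lemma.

\begin{lemma}
\label{lem-red}
There is a constant $E$, depending only on $N,\Lambda$, and on $\mathcal H$ if $q=p+1$, such that the following holds. If $\varphi$ touches $w$ from above at $x\in B_{3/4}$ in $B_\rho(x)$, with $\rho\le\frac18$ and $\xi=D\varphi(x)\ne0$, then
$$
\mathcal I^\rho(w,\varphi,x)\ge-E\bigl(|\xi|^{-p}+|\xi|\bigr).
$$
If $\varphi$ touches from below instead, then $\mathcal I^\rho(w,\varphi,x)\le E(|\xi|^{-p}+|\xi|)$. In particular, for either sign, if $\varphi$ touches $\pm w$ from above, with $x,\rho,\xi$ as before, then
\begin{equation}
\label{test}
\sup_{i,j}I^\rho_{ij}(\pm w,\varphi,x)\ge-E\bigl(|\xi|^{-p}+|\xi|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ touches from above; the other case is symmetric. Since $B_\rho(x)\subset B_{7/8}$, the function $S\varphi$ touches $u$. Dividing the viscosity inequality by $S^{1+p}|\xi|^p$ gives
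$$
\mathcal I^\rho(u/S,\varphi,x)\ge-\frac{\mathcal M+\|f\|_{L^\infty(B_1)}}{S^{1+p}}\,|\xi|^{-p}-\frac{\mathcal H}{S^{p+1-q}}\,|\xi|^{q-p}.
$$
The first fraction is at most $1$. The second is at most $1$ if $q<p+1$, and equals $\mathcal H$ if $q=p+1$. Replacing $u/S$ by $w$ changes each $I^\rho_{ij}$ by at most
$$
\frac\Lambda S\int_{|y|\ge7/8}\frac{|u(y)|}{|y-x|^{N+\sigma}}\,dy\le C(N,\Lambda).
$$
Finally, both $1$ and $|\xi|^{q-p}$ are at most $|\xi|^{-p}+|\xi|$.
\end{proof}

For a bounded continuous function $v$ and $s>0$, write
$$
v_s=G_s*v,\qquad G_s(z)=(4\pi s^2)^{-N/2}e^{-|z|^2/(4s^2)} .
$$
Then $\partial_sv_s=2s\Delta v_s$, $G_s*v_s=v_{\sqrt2s}$, and $|D^kv_s|\le C\|v\|_{L^\infty}s^{-k}$ for $k\le3$.

\begin{lemma}
\label{lem-heat}
Let $J=(0,\infty)$ or $J=[1,\infty)$. Let $v$ be bounded and continuous, and suppose that
$$
|v(x)-v_s(x)|\le T(s+|x|)^{1+\alpha}\quad\text{for all }x\in\R^N,\ s\in J .
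$$
Then, for every $s\in J$,
\begin{itemize}
\item[(a)] $|D^k(v_s-v_{\sqrt2s})|\le CTs^{1+\alpha-k}$ in $\overline B_{2s}$ for $k=1,2,3$;
\item[(b)] $|D^kv_s|\le CTs^{1+\alpha-k}$ in $\overline B_{2s}$ for $k=2,3$;
\item[(c)] $|\delta^2v(y,z)|\le CTs^{1+\alpha}$ for $|y|,|z|\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $v_s-v_{\sqrt2s}=G_s*(v-v_s)$, the left-hand side of (a) is at most
$$
T\int_{\R^N}|D^kG_s(z)|(3s+|z|)^{1+\alpha}\,dz\le CTs^{1+\alpha-k}.
$$
Summing (a) over the scales $2^{n/2}s$, $n\ge0$, gives (b), because $D^kv_t\to0$ as $t\to\infty$. For (c), write $\delta^2v=\delta^2(v-v_s)+\delta^2v_s$. Apply the hypothesis to the first term and (b) to the second.
\end{proof}

\section{H\"older continuity of solutions}
\label{sec3}

The H\"older constant obtained in this section will not enter any later estimate. We may therefore let it depend on $\sigma$, and a single ball of jumps provides all the ellipticity we need.

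\begin{lemma}
\label{lem-holder}
The function $w$ belongs to $C^{0,1/2}_{\rm loc}(B_{3/4})$.
\end{lemma}

\begin{proof}
Fix $0<R<R'<\frac34$ and a smooth $\psi$ with $0\le\psi\le2$, $\psi=0$ in $B_R$ and $\psi=2$ outside $B_{R'}$. Let $g(x)=|x|^{1/2}$. It suffices to find $L$ such that
$$
\Psi(x,y)=w(x)-w(y)-Lg(x-y)-\psi(y)\le0\quad\text{on }\R^N\times\R^N .
$$
Otherwise, for every $L\ge1$, the function $\Psi$ has a positive maximum at some $(\overline x,\overline y)$. Here $\overline y\in B_{R'}$, and $b=\overline x-\overline y$ satisfies $0<|b|\le4/L^2$.

The function $\varphi_1=Lg(\cdot-\overline y)$ touches $w$ from above at $\overline x$, and $\varphi_2=-Lg(\overline x-\cdot)-\psi$ touches $w$ from below at $\overline y$. Their gradients at these points are $LDg(b)$ and $LDg(b)-D\psi(\overline y)$. For large $L$, both points lie in $B_{3/4}$ and both gradients have length between $1$ and $L|b|^{-1/2}$. Hence Lemma \ref{lem-red} gives, for all small $\rho$,
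\begin{equation}
\label{3-1}
-4EL|b|^{-1/2}\le\sup_{i,j}\bigl(I^\rho_{ij}(w,\varphi_1,\overline x)-I^\rho_{ij}(w,\varphi_2,\overline y)\bigr).
\end{equation}
The integrals over $B_\rho$ tend to zero as $\rho\to0$, uniformly in $i,j$.

Compare $\Psi(\overline x,\overline y)$ first with its values at the two points $(\overline x,\overline y)\pm(z,z)$, and then with its values at the four points $(\overline x\pm z,\overline y)$, $(\overline x,\overline y\pm z)$. This gives
$$
\delta^2w(\overline x,z)-\delta^2w(\overline y,z)\le\delta^2\psi(\overline y,z)+2L\min\{0,\delta^2g(b,z)\}\quad\text{for all } z\in\R^N.
$$
On the ball $|z-b|\le|b|/9$ we have
$$
\delta^2g(b,z)\le\Bigl(\frac{\sqrt{19}}3+\frac13-2\Bigr)|b|^{1/2}\le-\frac15|b|^{1/2},
$$
and the integral of $K_{ij}$ over this ball is at least $c(2-\sigma)|b|^{-\sigma}$. Letting $\rho\to0$ in \eqref{3-1}, we obtain
$$
-4EL|b|^{-1/2}\le C_\psi-c(2-\sigma)L|b|^{1/2-\sigma},
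$$
with $C_\psi$ independent of $L$. Thus $c(2-\sigma)|b|^{1-\sigma}\le4E+C_\psi$. This fails for large $L$, since $\sigma>1$ and $|b|\le4/L^2$.
\end{proof}

\section{Gradient H\"older regularity of solutions}
\label{sec4}

We first show how to keep the gradient of a test function away from zero. The idea is to tilt it along a direction in which it is concave.

\begin{lemma}
\label{lem-tilt}
Given $C_0\ge1$, there are $\rho,\varepsilon,\tau\in(0,\frac12)$, depending only on $N$ and $C_0$, with the following property. Let $v\in C(B_1)$ and $h\in C^3(B_1)$ satisfy $v(0)=h(0)$, $\Delta h(0)\le-\frac18$, and
$$
v\le h+\tau,\qquad |D^2h|+|D^3h|\le C_0\quad\text{in }B_1 .
$$
Then some quadratic polynomial $P$ touches $v$ from above at a point $y\in B_\rho$ in $B_\rho(y)$, and
$$
\Delta P\le-\frac1{16},\qquad|D^2P|\le C_0+1,\qquad\frac\varepsilon2\le|DP(y)|\le|Dh(0)|+1 .
$$
\end{lemma}

\begin{proof}
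Put
$$
\kappa=\frac1{64N},\qquad\rho=\frac\kappa{2C_0},\qquad\varepsilon=\frac{\kappa\rho}2,\qquad\tau=\frac{\varepsilon^2}{2C_0}.
$$
The matrix $X=D^2h(0)+4\kappa\,\mathrm{Id}$ has trace at most $-\frac1{16}$. It therefore has a unit eigenvector $e$ with eigenvalue $-\mu\in[-C_0,0)$. Orient $e$ so that $Dh(0)\cdot e\ge0$, and let
$$
P(x)=h(0)+(Dh(0)+\varepsilon e)\cdot x+\tfrac12Xx\cdot x .
$$
By Taylor's formula, $v-P\le\tau-\varepsilon e\cdot x-\kappa|x|^2$ in $\overline B_{2\rho}$. Let $y$ maximize $v-P$ over $\overline B_{2\rho}$. Since $(v-P)(0)=0$,
$$
\kappa|y|^2+\varepsilon e\cdot y\le\tau .
$$
If $|y|\ge\rho$, the left-hand side would be at least $\varepsilon\rho>\tau$. So $y\in B_\rho$, and $P$ touches $v$ at $y$ in $B_\rho(y)$. The same inequality gives $e\cdot y\le\tau/\varepsilon$, whence
$$
e\cdot DP(y)=Dh(0)\cdot e+\varepsilon-\mu\,e\cdot y\ge\varepsilon-\frac{C_0\tau}\varepsilon=\frac\varepsilon2 .
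$$
The remaining bounds are immediate from the definition of $P$.
\end{proof}

We now come to the main estimate.

\begin{lemma}
\label{lem-main}
There is $\sigma_0<2$, depending only on $\omega$ and universal constants, such that for $\sigma\in(\sigma_0,2)$,
$$
|w(x)-w_s(x)|\le Q_0s^{1+\alpha}\quad\text{for all }x\in B_{3/5},\ s>0 .
$$
Here $Q_0$ depends only on $E$ and universal constants.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The extremal point and scale.} Fix $\eta>0$ and put
$$
d(x)=\bigl(\tfrac23-|x|\bigr)_+,\qquad m(s)=s^{1+\alpha}+\eta s^{1/4},\qquad
Q=\sup_{x\in\R^N,\ s>0}\frac{d(x)^2|w(x)-w_s(x)|}{m(s)} .
$$
By Lemma \ref{lem-holder} and $|w|\le1$, we have $|w-w_s|=O(s^{1/2})$ uniformly in $\overline B_{2/3}$. The quotient thus tends to zero, uniformly in $x$, as $s\to0$ and as $s\to\infty$. Hence the supremum is attained at some $(x_0,r)$. It suffices to bound $Q$ in terms of $E$ and universal constants and then let $\eta\to0$. In doing so we may assume that $Q$ exceeds any given universal constant; to begin with, $Q\ge32$.

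Let $d_0=d(x_0)$ and $A=|w(x_0)-w_r(x_0)|\le2$. Then $Qr^{1+\alpha}\le Ad_0^2<1$. So $r<1$, hence $r^2\le r^{1+\alpha}$, and
\begin{equation}
\label{4-1}
A\ge\frac{Qr^{1+\alpha}}{d_0^2}\ge Qr^{1+\alpha},\qquad r\le\frac r{d_0}\le\Bigl(\frac2Q\Bigr)^{1/2}\le\frac14 .
\end{equation}
Define $v(x)=\pm w(x_0+rx)/A$, so that $v_s(x)=\pm w_{rs}(x_0+rx)/A$. Choose the sign for which $v(0)-v_1(0)=1$. Since $d(x_0+rx)\ge d_0-r|x|$, maximality gives
\begin{equation}
\label{4-2}
|v(x)-v_s(x)|\le\Bigl(1-\frac{r|x|}{d_0}\Bigr)^{-2}\frac{m(rs)}{m(r)}\quad\text{for }|x|<\frac{d_0}r,\ s>0 .
\end{equation}

\medskip
\textbf{Step 2.} \emph{The test function.} Taking $x=0$ in \eqref{4-2}, we see that $v(0)-v_s(0)-m(rs)/m(r)$ is maximal at $s=1$. Its derivative vanishes there, so the heat equation gives
\begin{equation}
\label{4-3}
-2\Delta v_1(0)=\frac{rm'(r)}{m(r)}\ge\frac14 .
\end{equation}
Taking $s=1$ in \eqref{4-2}, and using $(1-t)^{-2}\le1+4t$ on $[0,\frac14]$, we get
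\begin{equation}
\label{4-4}
v\le v_1+1+4(2/Q)^{1/2}\quad\text{in }B_1 .
\end{equation}
Next,
$$
|v(x)-v_s(x)|\le4(s+|x|)^{1+\alpha}\quad\text{for all }x\in\R^N,\ s\ge1 .
$$
For $|x|\le d_0/(2r)$ this follows from \eqref{4-2} and $m(rs)\le s^{1+\alpha}m(r)$. For $|x|>d_0/(2r)$ it follows from \eqref{4-1}, since
$$
|v(x)-v_s(x)|\le\frac2A\le\frac2Q\Bigl(\frac{d_0}r\Bigr)^{1+\alpha}\le|x|^{1+\alpha}.
$$
Thus Lemma \ref{lem-heat} applies with $J=[1,\infty)$. Parts (b) and (c) give a universal $C_0\ge1$ such that
\begin{equation}
\label{4-5}
|D^2v_1(y)|+|D^3v_1(y)|\le C_0,\qquad|\delta^2v(y,z)|\le C_0(1+|z|)^{1+\alpha}
\end{equation}
for $y\in B_1$ and $z\in\R^N$. Let $t$ be the first of the scales $1,\sqrt2,2,\dots$ with $t\ge1/r$. Summing part (a) with $k=1$ over the preceding scales, and using $|v|\le1/A$ and \eqref{4-1}, we find
$$
|Dv_1(0)|\le Ct^\alpha+|Dv_t(0)|\le Cr^{-\alpha}+\frac{Cr}A\le Cr^{-\alpha}.
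$$

Let $\rho,\varepsilon,\tau$ be the universal constants that Lemma \ref{lem-tilt} assigns to $C_0$. We may assume $4(2/Q)^{1/2}\le\tau$. By \eqref{4-3}--\eqref{4-5}, that lemma applies with $h=v_1+1$. It yields a quadratic polynomial $P$ touching $v$ from above at some $y\in B_\rho$ in $B_\rho(y)$, with
\begin{equation}
\label{4-6}
\Delta P\le-\frac1{16},\qquad|D^2P|\le C,\qquad c\le|DP(y)|\le Cr^{-\alpha}.
\end{equation}

\medskip
\textbf{Step 3.} \emph{The viscosity inequality.} The function $\varphi(x)=AP((x-x_0)/r)$ touches $\pm w$ from above at $x_1=x_0+ry\in B_{2/3}$ in $B_{r\rho}(x_1)$, and $r\rho\le\frac18$. Its gradient at $x_1$ is $\xi=\frac ArDP(y)\neq0$. A change of variables gives $I^{r\rho}_{ij}(\pm w,\varphi,x_1)=\frac12Ar^{-\sigma}Y_{ij}$, where
$$
Y_{ij}=(2-\sigma)\int_{B_\rho}(D^2P\,z\cdot z)\frac{a_{ij}(rz)}{|z|^{N+\sigma}}\,dz
+(2-\sigma)\int_{\R^N\setminus B_\rho}\delta^2v(y,z)\frac{a_{ij}(rz)}{|z|^{N+\sigma}}\,dz .
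$$
With $k_{ij}$ in place of $a_{ij}(rz)$, the first term equals $k_{ij}|B_1|\rho^{2-\sigma}\Delta P$. The error in this replacement is controlled by $(A_4)$, since $\omega(r|z|)\le\omega(|z|)$. The second term is at most $C(2-\sigma)$, by \eqref{4-5} and \eqref{range}. Therefore
$$
Y_{ij}\le-\frac{\lambda|B_1|\rho}{16}+C(2-\sigma)\int_0^1\omega(t)\,t^{1-\sigma}\,dt+C(2-\sigma).
$$
The last two terms tend to zero as $\sigma\to2$, because the probability measures $(2-\sigma)t^{1-\sigma}dt$ on $(0,1)$ concentrate at the origin. We fix $\sigma_0\ge(3+\oa)/2$, depending only on $\omega$ and universal constants, so that $Y_{ij}\le-\lambda|B_1|\rho/32$ for all $i,j$ and all $\sigma\in(\sigma_0,2)$.

Now \eqref{test} and \eqref{4-6} give
$$
c\le E\,\frac{r^\sigma}A\bigl(|\xi|^{-p}+|\xi|\bigr)\le CE\Bigl(\frac{r^{\sigma+p}}{A^{1+p}}+r^{\sigma-1-\alpha}\Bigr).
$$
By \eqref{4-1} and the inequality $\alpha(1+p)\le\sigma-1$, the first term in the last parentheses is at most $Q^{-1-p}r^{\sigma-1-\alpha(1+p)}\le Q^{-1-p}$. By \eqref{4-1} and \eqref{range}, the second is at most $(2/Q)^{(1-\oa)/4}$. Hence $c\le CE\,Q^{-(1-\oa)/4}$, which is the required bound for $Q$.
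\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
In this proof $C$ may also depend on $E$. Let $x_0\in B_{1/2}$ and $v=w(x_0+\cdot)$. Using Lemma \ref{lem-main} for $|x|<\frac1{10}$ and $|w|\le1$ otherwise, we have
$$
|v(x)-v_s(x)|\le C(s+|x|)^{1+\alpha}\quad\text{for all }x\in\R^N,\ s>0 .
$$
Lemma \ref{lem-heat} with $J=(0,\infty)$, evaluated at the origin, therefore gives
$$
|D(w_s-w_{\sqrt2s})|\le Cs^\alpha,\qquad|D^2w_s|\le Cs^{\alpha-1}\quad\text{in }B_{1/2},\text{ for all }s>0 .
$$
Sum the first bound over the scales $2^{-n/2}s$, $n\ge1$. Since $w_t\to w$ uniformly as $t\to0$, it follows that $w\in C^1(B_{1/2})$ and $|Dw-Dw_s|\le Cs^\alpha$ in $B_{1/2}$. The choice $s=1$ gives $|Dw|\le C$ there. For distinct $x,y\in B_{1/2}$, the choice $s=|x-y|$ gives
$$
|Dw(x)-Dw(y)|\le Cs^\alpha+Cs^{\alpha-1}|x-y|\le C|x-y|^\alpha .
$$
As $u=Sw$ in $B_{1/2}$, this proves (i) and (ii).

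Finally, if $\overline B_R(x_0)\subset B_1$, then $u(x_0+R\,\cdot)$ solves an equation of the form \eqref{main} with coefficients $a_{ij}(R\,\cdot)$. These satisfy $(A_4)$ with the same $\omega$, so the same $\sigma_0$ works. Hence $u\in C^{1,\alpha}_{\rm loc}(B_1)$.
\end{proof}

\end{document}
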